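\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\SP}{\operatorname{SP}}

\title{Exclusion among series-parallel graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Codsi, Divoux, Seymour and Yepremyan recently showed that if a simple two-connected
series-parallel graph excludes a fixed series-parallel graph $H$ as a minor, then it has a
tree-decomposition of bounded height and adhesion two, all of whose torsos are outerplanar graphs
or duals of outerplanar graphs. We give a short, self-contained proof by induction on the
construction of $H$. Each series or parallel connection in that construction is removed by the same
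argument, at the cost of one level of the decomposition.
\end{abstract}

\section{Introduction}

Graphs here are finite, with loops and parallel edges permitted. A {\em rooted tree-decomposition}
of a graph $G$ consists of a rooted tree $T$ and {\em bags} $W_t\subseteq V(G)$ for $t\in V(T)$, such that
\begin{itemize}
\item for every vertex $v$, the set $\{t: v\in W_t\}$ induces a non-null subtree of $T$; and
\item for every edge, some bag contains its ends.
\end{itemize}
Its {\em height} is the greatest distance in $T$ from the root. The {\em adhesion} at an edge $st$
of $T$ is $W_s\cap W_t$, and the decomposition has {\em adhesion two} if each of these sets has
exactly two members. To form the {\em torso} at $t$, start with $G[W_t]$ and join every nonadjacent
pair of vertices that lies in the adhesion at some edge incident with $t$. A graph has {\em tree-width}
at most $k$ if it has such a decomposition with all bags of size at most $k+1$, and it is
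{\em series-parallel} if its tree-width is at most two.

Robertson and Seymour proved that excluding a planar graph as a minor bounds tree-width~\cite{GM5},
and that excluding a forest bounds path-width~\cite{GM1}. In each case the structure obtained in turn
excludes some larger graph of the same kind. Chudnovsky, Codsi, Divoux, Seymour and
Yepremyan~\cite{rough} call such results ``rough structure theorems'', and have begun a study of those
that lie between these two. The purpose of this note is to simplify the proof of their main theorem,
in which both the excluded graph and the graph to be decomposed are series-parallel.

\section{Statement of results}

A graph is {\em outerplanar} if it can be drawn in the plane with all its vertices on the boundary
of one region. The first theorem of the kind we consider is due to Sengupta~\cite{sengupta}; we quote it
from~\cite{rough}.

\begin{thm}\label{apex}
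Let $H$ be a graph that becomes a forest when some vertex is deleted. Then for some $m$, all simple
two-connected series-parallel graphs without an $H$ minor have rooted tree-decompositions of adhesion
two and height at most $m$, with outerplanar torsos.
\end{thm}

For general $H$, a second kind of torso is needed. Following~\cite{rough}, we call a connected graph
{\em innerplanar} if one of its planar drawings is dual to a drawing (not necessarily an outerplanar one)
of an outerplanar graph. A disconnected graph is {\em innerplanar} if it is a spanning subgraph of a
connected innerplanar graph. Here is the main theorem of~\cite{rough}, numbered 2.2 there as well.

\begin{thm}\label{main}
Let $H$ be a series-parallel graph. Then for some $m$, all simple two-connected series-parallel graphs
without an $H$ minor have rooted tree-decompositions of adhesion two and height at most $m$, in which
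every torso is outerplanar or innerplanar.
\end{thm}

The proof in~\cite{rough} first replaces $H$ by a universal graph $\SP_k$, and uses an extremal choice to find a
``reduced $2$-refined'' tree-decomposition of the given graph. Each edge of its tree receives a score,
and the ``plateaus'' of constant score are contracted. The plateaus of even and odd score are then analysed
separately, the latter with the help of Whitney's theorem on planar drawings.

We need none of these steps. Instead we write $H$ (after enlarging it) as a series or parallel connection
of $H_1,H_2$. A graph that excludes $H$ then consists of one outerplanar or innerplanar graph, some of whose
edges have been replaced by pieces that exclude $H_1$ or $H_2$ as a rooted minor. This is \ref{peel},
and its proof is a few lines long and does not depend on the type of the connection. Induction on $H$ does
the rest. The bound also improves a little: for $H=\SP_k$ the height is less than $k-1$, in place of $2k$; and for
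every simple $H$ we may take $m=2|V(H)|$.

Several of the ideas have appeared before. The use of two-terminal rooted minors comes from~\cite{rough},
and so does the observation that rooted minors of two pieces combine into a rooted minor of their connection
(see steps (1) and (2) in the proof of 6.1 there). Recursion on the construction of the excluded object was
used by Altomare~\cite{altomare} for series-parallel partial orders, and his Lemma~14 is a close
relative of \ref{peel}. The facts \ref{networks} and \ref{dual} are classical (see Duffin~\cite{duffin} and
Brylawski~\cite{brylawski}), but we include their proofs. The method of scores also yields other theorems
in~\cite{rough}, for instance about graphs of tree-width three, and we do not treat those.

\section{Networks and rooted minors}

Consider graphs with an ordered pair of distinct vertices, called {\em terminals}. Let $K$ be the one that
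consists of the two terminals and an edge joining them. Given disjoint $G_1,G_2$ with terminals $(u_1,v_1)$
and $(u_2,v_2)$, we form
\begin{itemize}
\item the {\em series connection} $G_1\cdot G_2$, by identifying $v_1$ with $u_2$; and
\item the {\em parallel connection} $G_1\parallel G_2$, by identifying $u_1$ with $u_2$, and $v_1$ with $v_2$.
\end{itemize}
In both cases the new terminals are $(u_1,v_2)$. The symbol $\circ$ will stand for either operation.

A {\em network} is anything that can be built from copies of $K$ by these operations. Thus a network is
connected and loopless, and is described by a formula in $K$, $\cdot$ and $\parallel$, whose occurrences of $K$
correspond to its edges. Its {\em depth} is the least nesting depth of such a formula, where $K$ has depth zero.
To {\em double} an edge is to add an edge parallel to it. Subdividing or doubling an edge of a network
gives a network, since it changes one occurrence of $K$ into $K\cdot K$ or $K\parallel K$.

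In the next proof we use the standard facts that minors and subdivisions of series-parallel graphs are
series-parallel, and that a non-null simple series-parallel graph has a vertex of degree at most two.

\begin{thm}\label{networks}
Every loopless two-connected series-parallel graph is a network, for some choice of terminals; and every
series-parallel graph is a minor of a network.
\end{thm}
\Proof
We prove the first statement for all loopless connected series-parallel graphs $G$ with at least one edge and
no cut-vertex, by induction on $|E(G)|$. We may assume that $G\ne K$. If two edges are parallel, delete one of them.
If not, then $G$ is simple and two-connected, so some vertex has degree exactly two; contract an edge incident with it.
Either way the result satisfies the hypotheses, and so is a network, and we recover $G$ from it by doubling or subdividing an edge.

For the second statement, by subdividing each edge twice and adding isolated vertices, we may assume that the
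given graph $H$ is simple and has $n\ge 2$ vertices. We show by induction on $n$ that $H$ is a spanning subgraph of a
network with $2n-3$ edges. For $n=2$ take $K$. For $n>2$, delete a vertex $w$ of degree at most two, and if it had two
neighbours, make them adjacent. This gives a simple minor of $H$, which is therefore a spanning subgraph of a network with
$2n-5$ edges. Some edge of that network is incident with all the neighbours of $w$. Double it, and subdivide
the new copy with $w$. This proves \ref{networks}.~\bbox

Let $G,H$ be networks. We say $G$ {\em contains} $H$ if $H$, with its terminals in order, can be obtained from $G$
by deleting edges, deleting non-terminal vertices, and contracting edges, never identifying the two terminals.
Otherwise $G$ {\em excludes} $H$. Containment is transitive, and has the following properties:
\begin{itemize}
\item[(a)] Every network contains $K$, since it has a path between its terminals.
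\item[(b)] If $G_i$ contains $H_i$ for $i=1,2$, then $G_1\circ G_2$ contains $H_1\circ H_2$, since we can carry out
the deletions and contractions in $G_1$ and in $G_2$ independently.
\item[(c)] $G_1\circ G_2$ contains $G_1$ and $G_2$. Indeed, by (a) and (b) it contains $G_1\circ K$ and $K\circ G_2$,
and we can contract or delete the extra edge.
\end{itemize}

\section{Thin networks}

A network is {\em $\circ$-thin} if it has a formula in which every use of $\circ$ has $K$ as one of its two
arguments; the other operation may be used freely. These networks will provide the torsos. We need
two facts about planar duality.

\begin{thm}\label{delete}
The classes of outerplanar graphs and of innerplanar graphs are both closed under deleting edges.
\end{thm}
\Proof
For outerplanar graphs this is clear. For innerplanar graphs, from the definition in the disconnected case,
it suffices to consider deleting an edge that is not a cut-edge from a connected innerplanar graph. In the dual
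drawing this contracts a non-loop edge, and contraction preserves outerplanarity. This proves \ref{delete}.~\bbox

\begin{thm}\label{dual}
Let $N$ be a network, and let $N^*$ be obtained by exchanging $\cdot$ and $\parallel$ throughout a formula for $N$.
Then $N\parallel K$ and $N^*\parallel K$ have planar drawings that are dual to each other.
\end{thm}
\Proof
We show, by induction on the length of the formula, that there are such drawings in which corresponding
occurrences of $K$ give dual edges. If $N=K$, both graphs are cycles of length two. Otherwise the formula
arises from a shorter one, describing $M$ say, by changing some $K$ into $K\cdot K$ or $K\parallel K$. So in the
dual drawings of $M\parallel K$ and $M^*\parallel K$, we have to subdivide one member of a dual pair of edges, and double
the other. If the new parallel edge is drawn alongside the old one, the drawings remain dual; and since the two parallel
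edges are interchangeable, we can label them to maintain the correspondence. This proves \ref{dual}.~\bbox

\begin{thm}\label{thin}
If $N$ is $\parallel$-thin then $N\parallel K$ is outerplanar, and if $N$ is $\cdot$-thin then $N\parallel K$ is innerplanar.
\end{thm}
\Proof
Every $\parallel$-thin network has a planar drawing with its vertices on a horizontal line, its first terminal leftmost,
its second terminal rightmost, and its edges above the line. This follows by induction: for a series connection
put the two drawings side by side, and for a parallel connection with $K$ draw the new edge over the top.
If $N$ is $\parallel$-thin then so is $N\parallel K$, and the first statement follows. If $N$ is $\cdot$-thin then
$N^*$ is $\parallel$-thin, so the second follows from the first and \ref{dual}. This proves \ref{thin}.~\bbox

\section{The proof of \ref{main}}

To {\em replace} an edge $e$ of a network by a network $L$ (disjoint from it) means to delete $e$ and identify the
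terminals of $L$ with the ends of $e$, in some order. The next lemma is the heart of the proof.

\begin{thm}\label{peel}
Let $H_1,H_2$ be networks, and let $G$ be a network that excludes $H_1\circ H_2$. Then $G$ can be obtained from a
$\circ$-thin network $N$ by replacing some of its edges by networks, each of which excludes $H_1$ or excludes $H_2$.
\end{thm}
\Proof
We use induction on $|E(G)|$. If $G=K$, take $N=K$ and replace nothing. Otherwise $G=G_1*G_2$, where $*$ is one of
the two operations. By (c), both $G_1,G_2$ exclude $H_1\circ H_2$, so the inductive hypothesis gives $\circ$-thin networks
$N_1,N_2$ for them, together with their replacements. If $*$ is not $\circ$, take $N=N_1*N_2$. If $*$ is $\circ$, then by (b),
either $G_1$ excludes $H_1$ or $G_2$ excludes $H_2$. In the first case take $N=K\circ N_2$, with the new edge replaced by $G_1$;
and in the second take $N=N_1\circ K$, with the new edge replaced by $G_2$. This proves \ref{peel}.~\bbox

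It remains to apply \ref{peel} repeatedly. For convenience, here is \ref{main} again.

\begin{thm}\label{mainagain}
Let $H$ be a series-parallel graph. Then for some $m$, all simple two-connected series-parallel graphs
without an $H$ minor have rooted tree-decompositions of adhesion two and height at most $m$, in which
every torso is outerplanar or innerplanar.
\end{thm}
\Proof
For a simple network $G$, let $G^+$ be the simple graph obtained by joining its terminals, if they are not already adjacent.

\medskip
\noindent(1) {\em If a simple network $G$ excludes a network $J$ of depth at most $d$, then $G^+$ has a rooted
tree-decomposition of adhesion two and height less than $d$, such that both terminals are in the bag of the root, and
every torso is outerplanar or innerplanar.}

\medskip
\noindent We use induction on $d$. By (a), $J\ne K$. Hence $d\ge 1$, and $J=J_1\circ J_2$ where $J_1,J_2$ have depth at
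most $d-1$. By \ref{peel}, $G$ is obtained from a $\circ$-thin network $N$ by replacing each edge $e$ in some set
$F\subseteq E(N)$ by a network $G_e$ that excludes $J_1$ or $J_2$. Each $G_e$ is a subgraph of $G$, and so is simple; let
$\mathcal T_e$ be the decomposition of $G_e^+$ given by the inductive hypothesis. Take a new root $r$ with bag $V(N)$, and join
it to the root of $\mathcal T_e$ for each $e\in F$.

The set $V(G_e)$ meets $V(N)$ in precisely the two ends of $e$, and they lie in the bag of the root of $\mathcal T_e$. Moreover, the sets
$V(G_e)\setminus V(N)$ are pairwise disjoint. So we have made a tree-decomposition of $G^+$ with adhesion two and height less
than $d$, with both terminals in the bag of $r$.

Any two vertices adjacent in the torso at $r$ are either the ends of an edge of $N$ or the two terminals. Thus that
torso is a spanning subgraph of $N\parallel K$. Now let $t$ be a vertex of the tree of $\mathcal T_e$. The only pair of vertices
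of $G_e$ that can be joined by an edge of $G^+$ not in $G_e$, or can form a new adhesion, is the pair of ends of $e$; and these
are already adjacent in $G_e^+$. Thus the torso at $t$ is a spanning subgraph of the torso of $\mathcal T_e$ at $t$.
By \ref{delete} and \ref{thin}, every torso is outerplanar or innerplanar. This proves (1).

\bigskip

By \ref{networks}, $H$ is a minor of some network $J$; let $m$ be the depth of $J$. Let $G$ be a simple two-connected series-parallel
graph without an $H$ minor. By \ref{networks} again, we can choose terminals that make $G$ a network, and then $G$ excludes $J$.
The decomposition of $G^+$ given by (1) is also a decomposition of $G$, and in passing from $G^+$ to $G$ its torsos can only lose
edges. By \ref{delete}, this proves \ref{mainagain}.~\bbox

The two bounds mentioned after \ref{main} can be read off from (1). The network $\SP_k$ of~\cite{rough} is built from $K$
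by $k-1$ rounds of connecting a network to a copy of itself, so it has depth at most $k-1$. If $H$ is simple with $n\ge 2$ vertices,
the proof of \ref{networks} gives a network $J$ with $2n-3$ edges, and hence with depth at most $2n-4$. (For $n\le 1$ there is
nothing to prove.)

\section*{AI use}
This note, including its proofs, was produced by an AI system.

\begin{thebibliography}{9}

\bibitem{altomare} C. J. Altomare, ``On structural descriptions of lower ideals of series parallel posets'',
{\tt arXiv:1110.3445}.

\bibitem{brylawski} T. H. Brylawski, ``A combinatorial model for series-parallel networks'',
{\em Trans. Amer. Math. Soc.}, {\bf 154} (1971), 1--22.

\bibitem{rough} M. Chudnovsky, J. Codsi, A. Divoux, P. Seymour and L. Yepremyan, ``Rough structure. I. Exclusion
among series-parallel graphs'', {\tt arXiv:2611.29161}.

\bibitem{duffin} R. J. Duffin, ``Topology of series-parallel networks'', {\em J. Math. Anal. Appl.},
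{\bf 10} (1965), 303--318.

\bibitem{GM1} N. Robertson and P. Seymour, ``Graph minors. I. Excluding a forest'',
{\em J. Combinatorial Theory, Ser. B}, {\bf 35} (1983), 39--61.

\bibitem{GM5} N. Robertson and P. Seymour, ``Graph minors. V. Excluding a planar graph'',
{\em J. Combinatorial Theory, Ser. B}, {\bf 41} (1986), 92--114.

\bibitem{sengupta} R. Sengupta, {\em Hedgewidth in Series-Parallel Graphs}, Senior Thesis, Princeton, 2012.

\end{thebibliography}
\end{document}
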